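\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{An elementary linear combination for short mollifiers of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Conrey, Farmer, Kwan, Lin and Turnage-Butterbaugh that Levinson's method, with a mollifier of any sufficiently small length $\theta$, places a proportion greater than $2\theta/3$ of the zeros of the Riemann $\zeta$-function on the critical line. Our linear combination of derivatives of $\zeta(s)$ is built from one hyperbolic sine, and its mollified mean square is found exactly by integrating a few exponentials. No differential equation, special function or machine computation is needed. The same formula gives the bound $2\theta/3$ throughout Conrey's range $\theta<4/7$, and the better bound $\theta\log 2$ for $\theta\le 2/5$.
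\end{abstract}

\maketitle

\section{Introduction}

Selberg \cite{Sel42} and Levinson \cite{Lev74} found different ways of using a \textit{mollifier} to show that a positive proportion of the zeros of $\zeta(s)$ ($s=\sigma+it$) have $\sigma=1/2$. Selberg's argument tolerates a very short mollifier. Levinson's ends with a numerical lower bound that may be negative, and it was thought to give nothing once the mollifier is too short; see \cite[p.~215]{Far94}. Conrey, Farmer, Kwan, Lin and Turnage-Butterbaugh \cite{CFKLT} showed that there is no such threshold. The purpose of this note is to prove their theorem by a calculation that can be checked by hand.

\subsection{Levinson's method}

In the form given to it by Conrey \cite{Con89}, the method converts an asymptotic formula for
\begin{equation}\label{moment}
 \frac1T\int_0^T \Big|Q\Big(-\frac1L\frac{d}{ds}\Big)\zeta(a+it)\Big|^2\,
 \Big|\sum_{n\le T^\theta}\frac{\mu(n)}{n^{1/2+it}}\,P\Big(\frac{\log (T^\theta/n)}{\log T^\theta}\Big)\Big|^2\,dt
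\end{equation}
into a lower bound $\kappa$ for the proportion of critical zeros. Here $L=\log T$ and $a=1/2-R/L$. The exponent $\theta$ is called the length of the mollifier, and it is limited by our ability to evaluate \eqref{moment}. The number $R>0$ and the polynomials $P$ and $Q$ are ours to choose, subject to the conditions recalled in Section \ref{sec:setup}. Levinson worked with $\theta<1/2$ and obtained one third of the zeros. Conrey reached $\theta<4/7$ and two fifths.

For $\zeta(s)$ itself, pair correlation has recently given more than two thirds \cite{AF26, Lam26}. Small values of $\theta$ are of interest because they are what one meets when Levinson's method is applied to $L$-functions of higher degree. Bernard \cite{Ber15} and Andersen and Thorner \cite{AT21} treated degree two with polynomials $Q$ found numerically, and Conrey, Kwan, Lin and Turnage-Butterbaugh \cite{CKLT26} used the construction of \cite{CFKLT} for twists of $\mathrm{PGL}(3)$ $L$-functions.

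\subsection{Results}

Theorem 1 of \cite{CFKLT} asserts that, with $P(x)=x$, one can achieve $\kappa>2\theta/3$ for all sufficiently small $\theta$. The proof given there, which is the only one we know of, finds the best $Q$ for $R=\sqrt{3/5}/\theta$. It solves an Euler--Lagrange equation in terms of ${}_2F_1$-functions, determines their asymptotics, and evaluates several integrals numerically. The authors ask whether a simpler $Q$ would do, allowing for some loss in the constant \cite[Section 7, Question (4)]{CFKLT}.

We show that one does, with no loss. Take $R=1/\theta$ and
\begin{equation}\label{defQ}
 Q_\theta(y) \, := \,
 \begin{cases}
  1-\dfrac{\sinh (2Ry)}{2\sinh R} & \text{if } 0\le y\le 1/2,\\[12pt]
  \dfrac{\sinh (2R(1-y))}{2\sinh R} & \text{if } 1/2\le y\le 1.
 \end{cases}
\end{equation}
For this choice the main term of \eqref{moment} is an elementary function of $R$, from which the bound for $\kappa$ can be read off; see \textbf{Theorem \ref{main}}. For small $\theta$ we obtain the constant $\log 2=0.693\ldots$, where the proof in \cite{CFKLT} gives $0.681\ldots$.

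The strategy of letting $Q$ depend on $\theta$, with $R$ of order $1/\theta$ and $Q$ close to a step function, is due to \cite{CFKLT}. A hyperbolic sine also occurs in \cite{Con89}, in a different role, as the optimal $P$. What we add is the choice \eqref{defQ}, together with the value of $R$ that makes its evaluation immediate.

\subsection{Connections to Siegel's method}

Let $Q_\infty(y)$ equal $1$, $1/2$ or $0$ according as $y<1/2$, $y=1/2$ or $y>1/2$. As explained in \cite[Section 1.3]{CFKLT}, this step function corresponds formally to Siegel's function $\mathfrak f(s)$ in the Riemann--Siegel formula \cite{Sie32}, and it is the pointwise limit of the optimizers constructed in that paper. Our functions have the same limit, with an explicit rate.

\begin{proposition}\label{step}
For all $\theta>0$ and $y\in[0,1]$, we have $|Q_\theta(y)-Q_\infty(y)|\le \frac12 e^{-|2y-1|/\theta}$.
\end{proposition}

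This is not used in the proof of Theorem \ref{main}, which consists of Sections \ref{sec:simplify}, \ref{sec:eval} and \ref{sec:proof}.

\section{Preliminary work}

\subsection{Set up}\label{sec:setup}

Let $\theta,R>0$. Let $P$ be a real polynomial with $P(0)=0$ and $P(1)=1$, and let $Q\in C^1[0,1]$ be a real function with
\begin{equation}\label{adm}
 Q(0)=1 \qquad\text{and}\qquad Q(y)+Q(1-y)=1.
\end{equation}
Writing $w(y):=e^{Ry}Q(y)$, define
\begin{equation}\label{defc}
 c(P,Q,R) \, := \, 1+\frac1\theta\int_0^1\!\!\int_0^1\big(w(y)P'(x)+\theta w'(y)P(x)\big)^2\,dx\,dy
\end{equation}
and
\begin{equation}\label{defkappa}
 \kappa \, := \, 1-\frac{\log c(P,Q,R)}{R}.
\end{equation}

The arithmetic meaning of $\kappa$ comes from Conrey's theorem \cite[Theorem 2 and eq.~(39)]{Con89}: if $\theta<4/7$ and $Q$ is a polynomial, then \eqref{moment} tends to $c(P,Q,R)$ as $T\to\infty$, and
\begin{equation}\label{conrey}
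 \liminf_{T\to\infty}\frac{N_0(T)}{N(T)} \, \ge \, \kappa.
\end{equation}
Here $N(T)$ counts the non-trivial zeros of $\zeta(s)$ with $0<t\le T$, and $N_0(T)$ counts those with $\sigma=1/2$, both with multiplicity.

As observed in \cite{CFKLT}, the bound \eqref{conrey} persists for every $Q\in C^1[0,1]$ satisfying \eqref{adm}. To see this, take real polynomials $p_n\to Q'$ uniformly on $[0,1]$. We have $Q'(y)=Q'(1-y)$ and $\int_0^1Q'=-1$, and we may arrange the same for $p_n$ by symmetrizing it and adding a constant tending to $0$. The polynomials $1+\int_0^y p_n$ then satisfy \eqref{adm} and tend to $Q$ in the $C^1$ norm, in which \eqref{defc} is continuous.

Our main result is the following.

\begin{theorem}\label{main}
Let $\theta>0$, $R=1/\theta$ and $P(x)=x$. The function $Q=Q_\theta$ in \eqref{defQ} belongs to $C^1[0,1]$ and satisfies \eqref{adm}, and
\begin{equation}\label{exact}
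 c(P,Q,R) \, = \, \frac{e^R}{2}+\frac16\Big(\frac{R+2}{\sinh R}-1\Big).
\end{equation}
Consequently,
\begin{enumerate}
 \item[(i)] $\kappa>\theta\log 2>2\theta/3$ for $0<\theta\le 2/5$;
 \item[(ii)] $\kappa>2\theta/3$ for $0<\theta\le 4/7$.
\end{enumerate}
\end{theorem}

Part (i) already contains \cite[Theorem 1]{CFKLT}, whose statement leaves $R$ free, with the explicit threshold $\theta_0=2/5$. Part (ii) covers every length allowed in Conrey's theorem.

\subsection{Simplification}\label{sec:simplify}

We begin as in \cite[Section 2.2]{CFKLT}. With $P(x)=x$, the integration over $x$ in \eqref{defc} gives
\[
 c(P,Q,R) \, = \, 1+\int_0^1\Big(\frac1\theta\, w(y)^2+w(y)w'(y)+\frac\theta3\, w'(y)^2\Big)\,dy.
\]
By \eqref{adm} we have $w(0)=1$ and $w(1)=0$, so the middle term contributes $-1/2$. Now put $\theta=1/R$, $u=Ry$ and $W(u):=w(u/R)=e^uQ(u/R)$. Then
\begin{equation}\label{reduced}
 c(P,Q,R) \, = \, \frac12+I, \qquad\text{where}\qquad I \, := \, \int_0^R\Big(W(u)^2+\frac13\,W'(u)^2\Big)\,du.
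\end{equation}

\section{Evaluating the integral}\label{sec:eval}

Take $Q=Q_\theta$. At $y=1/2$, both expressions in \eqref{defQ} have value $1/2$ and derivative $-R\coth R$. Hence $Q\in C^1[0,1]$, and \eqref{adm} is clear from the definition. With $b:=1/(4\sinh R)$, we have
\[
 W(u) \, = \,
 \begin{cases}
  e^u-b\,(e^{3u}-e^{-u}) & \text{if } 0\le u\le R/2,\\[3pt]
  b\,(e^{2R-u}-e^{3u-2R}) & \text{if } R/2\le u\le R.
 \end{cases}
\]
When $W^2+\frac13W'^2$ is expanded, the product of $e^{\alpha u}$ and $e^{\beta u}$ acquires the factor $1+\alpha\beta/3$. In particular, the cross term between $e^{3u}$ and $e^{-u}$ disappears, and
\[
 W^2+\tfrac13W'^2 \, = \,
 \begin{cases}
  b^2\big(4e^{6u}+\frac43e^{-2u}\big)+\frac43e^{2u}-4be^{4u}+\frac43b & \text{if } 0\le u\le R/2,\\[5pt]
  b^2\big(4e^{6u-4R}+\frac43e^{4R-2u}\big) & \text{if } R/2\le u\le R.
 \end{cases}
\]
On each of the two intervals, the term containing $b^2$ integrates to
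\[
 \frac23\,b^2\,(e^{3R}-e^{-R}) \, = \, \frac{e^R\coth R}{6} \, = \, \frac{e^R}{6}+\frac{1}{6\sinh R}.
\]
The other three terms integrate over $[0,R/2]$ to
\[
 \frac23(e^R-1)-b\,(e^{2R}-1)+\frac23\,bR \, = \, \frac{e^R}{6}-\frac23+\frac{R}{6\sinh R},
\]
because $b\,(e^{2R}-1)=e^R/2$. Altogether,
\begin{equation}\label{valueI}
 I \, = \, \frac{e^R}{2}-\frac23+\frac{R+2}{6\sinh R}.
\end{equation}

\section{The limiting step function: Proof of Proposition \ref{step}}

The two functions agree at $y=1/2$ and both satisfy \eqref{adm}, so we may suppose that $y>1/2$. Put $v=R(2y-1)\in(0,R]$. Then $Q_\infty(y)=0$, while
\[
 0 \, \le \, Q_\theta(y) \, = \, \frac{e^{-v}}{2}\cdot\frac{e^R-e^{2v-R}}{e^R-e^{-R}} \, \le \, \frac{e^{-v}}{2},
\]
as required. \qed

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The conditions on $Q_\theta$ were checked in Section \ref{sec:eval}, and \eqref{exact} follows from \eqref{reduced} and \eqref{valueI}.

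If $\theta\le 2/5$, then $R\ge 5/2$ and $\sinh R>R+R^3/6>R+2$. Thus \eqref{exact} gives $c(P,Q,R)<e^R/2$, and
\[
 \kappa \, > \, 1-\frac{R-\log 2}{R} \, = \, \theta\log 2.
\]
Since $\log 2=2\operatorname{artanh}\frac13>\frac23+\frac2{81}$, this proves (i).

If $\theta\le 4/7$, then $R\ge 7/4$. Three terms of the Taylor series give $\sinh\frac74>\frac74+\frac78+\frac18=\frac{11}4$. As $R/\sinh R$ and $1/\sinh R$ are decreasing, it follows that $(R+2)/\sinh R<15/11$. Also $e^R>2\sinh R>11/2$. Hence
\[
 c(P,Q,R) \, < \, \frac{e^R}{2}+\frac{2}{33} \, < \, \frac{e^R}{2}\Big(1+\frac{8}{363}\Big).
\]
Using $\log(1+x)\le x$ and $\frac{8}{363}<\frac{2}{81}$, we conclude that $\kappa>\theta\big(\log 2-\frac8{363}\big)>2\theta/3$. This proves (ii). \qed

\section{Some data}

The table compares the values of $\kappa$ given by \eqref{exact} with those reported in \cite[Section 6]{CFKLT}. The decimals are truncated, and they play no part in the proofs.
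\[
\begin{array}{|c|c|c|}
\hline
\theta & \text{Theorem \ref{main}} & \text{\cite{CFKLT}}\\
\hline
1/2 & 0.344\ldots & 0.334\ldots\\
1/4 & 0.174\ldots & 0.176\ldots\\
1/6 & 0.115\ldots & 0.114\ldots\\
1/8 & 0.0866\ldots & 0.0854\ldots\\
5/54 & 0.0641\ldots & 0.0632\ldots\\
1/100 & 0.00693\ldots & 0.00682\ldots\\
\hline
\end{array}
\]
The function in \cite{CFKLT} is optimal for its own value of $R$, and ours can do better only because our $R$ is different. The row $\theta=1/4$ shows that it does not always do so.

\section{Generalizations and further questions}

The same integral serves for any $P$ as in Section \ref{sec:setup}. Put $B:=\int_0^1P(x)^2\,dx$ and $C:=\int_0^1P'(x)^2\,dx$. Since $2\int_0^1PP'=1$, the steps of Section \ref{sec:simplify} give, for any $R>0$,
\[
 c(P,Q,R) \, = \, \frac12+\int_0^R\Big(\frac{C}{\theta R}\,W(u)^2+\theta RB\,W'(u)^2\Big)\,du.
\]
If we choose $R=\theta^{-1}\sqrt{C/(3B)}$ and use this $R$ on the right of \eqref{defQ}, then \eqref{valueI} yields
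\[
 c(P,Q,R) \, = \, \frac12+\sqrt{3BC}\,\Big(\frac{e^R}{2}-\frac23+\frac{R+2}{6\sinh R}\Big).
\]

We end with two questions that our argument does not address.

\begin{enumerate}
\item What is the largest limiting value of $\kappa/\theta$ as $\theta\to0+$, when $P$, $Q$ and $R$ are all allowed to vary? By Theorem \ref{main}, it is at least $\log 2$. \vspace{5pt}

\item Question (5) in \cite[Section 7]{CFKLT} asks for the inequality $\kappa>2\theta/3$ on all of $(0,1/2]$ for the hypergeometric optimizer with $R=\sqrt{3/5}/\theta$. We have proved the inequality in that range, but for a different pair $(Q,R)$. Can the original question also be settled by comparison with an elementary function?
\end{enumerate}

\end{document}
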